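\documentclass[10pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{smallexample}{}{}{\small\addtolength{\leftskip}{3em}}{}{\bfseries}{.}{ }{\thmname{#1}}
\theoremstyle{smallexample}
\newtheorem*{modular}{The modular examples}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\dn}{d^{\mathrm{new}}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Sym}{Sym}

\title{Slopes of abstract ghost series: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
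\subjclass[2020]{11F33 (11F85)}

\begin{document}

\begin{abstract}
Bergdall and Pollack proved that the slopes of an abstract ghost series obey Gouv\^ea's distribution at classical weights and form unions of arithmetic progressions at weights outside $\Z_p$. We deduce both theorems from one counting identity and two elementary lemmas on Newton polygons. The argument treats all primes, and all three ranges of slopes at a classical weight, at once. It also lowers the error term for the large slopes from $O(i^{1/2+\varepsilon})$ to $O(\log i)$.
\end{abstract}

\maketitle

\section{Introduction}

The ghost conjecture of Bergdall and Pollack (\cite{BP1}) predicts the slopes of overconvergent $p$-adic cuspforms by means of a power series built from dimensions of classical spaces. In \cite{BP2} they replaced these dimensions by arbitrary functions satisfying a few axioms, and they proved two theorems about the resulting `abstract ghost series'. The first (\cite[Theorem 3.1]{BP2}) is an asymptotic formula for the slopes at a classical weight, which yields the distribution observed by Gouv\^ea (\cite{Gouvea}). The second (\cite[Theorem 4.2]{BP2}) arranges the slopes at a weight outside $\Z_p$ into explicit arithmetic progressions.

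These theorems now have unconditional consequences. Liu, Truong, Xiao and Zhao (\cite{LTXZ1,LTXZ2}) proved the ghost conjecture for residual representations that are reducible and very generic at $p$, and they combined it with the arguments of \cite{BP2} to obtain Gouv\^ea's distribution in that case. (See \cite{Wang} for non-generic cases.) Their ghost series have extra symmetries, which pair the large classical slopes with the small ones. An abstract ghost series need not have such symmetries, and in that generality we know of no proofs other than those in \cite{BP2}.

The aim of this article is to give simpler proofs of both theorems. As in \cite{BP2}, we begin with the increments of the valuations of the coefficients, there called $\Delta$-slopes. We write each increment as a signed sum of four partial sums of a single function $f$. At a classical weight, Legendre's formula estimates the partial sums. At a weight outside $\Z_p$, the function $f$ is periodic, and one change of variable replaces the factorizations and case distinctions of \cite[Section 4]{BP2}.

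The main saving is in the passage from increments to slopes at a classical weight. In \cite{BP2} this requires locating the two ends of the long `semi-stable' edge, finding quadratic asymptotics for the valuations, and bounding the lengths of the other edges, partly by a study of segments lying between two curves. None of these steps is needed. Bounds on the increments by \emph{non-decreasing} sequences are inherited by the slopes, and the vanishing coefficients have no effect other than to average the increments over an interval. Nothing is lost in this passage, so the error term improves as well.

Several ingredients come from \cite{BP2}: the use of increments and of Legendre's formula, the removal of the vanishing factor, the comparison of an edge with its first and last increments, and the statement of Lemma \ref{lem:shift}. Lemma \ref{lem:sandwich} is a standard property of isotonic regression, where averaging over blocks is also a familiar device (see \cite[Chapter 1]{BBBB}). We prove all that we use for the two theorems, apart from Legendre's formula.

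Section \ref{sec:series} contains the definitions and the counting identity. Sections \ref{sec:dist} and \ref{sec:ap} contain the two theorems. The statement of the second one in \cite{BP2} needs two small corrections, as the counterexamples in Remark \ref{rmk:compare} show. One concerns certain $2$-adic weights. The other concerns the number of exceptional slopes, and we check in Section \ref{sec:examples} that it changes nothing for the ghost series attached to modular forms in \cite{BP2}.

\subsection*{Notations}
Fix a prime $p$ and normalize the valuation on $\mathbf C_p$ by $v_p(p)=1$. Put $(q,\delta,v_0)=(p,p-1,1)$ if $p$ is odd and $(q,\delta,v_0)=(4,2,3)$ if $p=2$. In both cases
\[
v_0+\frac1{p-1}=\frac q{p-1}\qquad\text{and}\qquad \frac q\delta=\frac p{p-1}.
\]
The Newton polygon of a sequence $y_0,y_1,\dotsc$ in $\R\cup\{\infty\}$ is the lower convex hull of the points $(i,y_i)$ with $y_i<\infty$. Its slopes $s_1\le s_2\le\dotsb$ are listed with multiplicity. If all the $y_i$ are finite, we call $y_i-y_{i-1}$ the $i$-th \emph{increment}.

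\section{Abstract ghost series}\label{sec:series}

We recall the setting of \cite[Section 2]{BP2}. Fix an integer $0\le k_0<\delta$ and functions $d,\dn:\Z\to\Z$. Write $k_n=k_0+n\delta$ and $d_p=2d+\dn$. The following axioms are in force throughout.
\begin{gather}
\lim_{n\to\infty}d(n)=\infty\quad\text{and}\quad\lim_{n\to-\infty}\bigl(d(n)+\dn(n)\bigr)=-\infty.\tag{G}\label{G}\\
\text{Each of $d$, $d+\dn$ and $d_p$ is non-decreasing.}\tag{ND}\label{ND}\\
d(n)=An+O(1),\quad\dn(n)=Bn+O(1)\quad\text{as $n\to\infty$, with $A,B>0$.}\tag{LG}\label{LG}
\end{gather}

\begin{modular}
In the two examples of \cite{BP2}, for large $n$, the number $d(n)$ is the dimension of a space of cuspforms of weight $k_n$ and level prime to $p$, and $\dn(n)$ is the dimension of the corresponding $p$-new space. One takes either all forms of level $\Gamma_0(N)$, or the forms of level $\Gamma_1(N)$ with a given residual representation $\rhobar$. In both cases $B=(p-1)A$.
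\end{modular}

The weights $k_n$ lie on one component $\mathscr W_{k_0}$ of $p$-adic weight space. The usual coordinate $\kappa\mapsto w_\kappa$ identifies it with the disc $v_p(w)>0$, and all we need to know about this coordinate is that
\begin{equation}\label{eqn:distance}
w_{k_j}\in p^{v_0}\Z_p\qquad\text{and}\qquad v_p(w_{k_j}-w_{k_n})=v_0+v_p(j-n).
\end{equation}

\begin{definition}
The ghost series is $G(w,t)=\sum_{i\ge0}g_i(w)t^i$, where
\[
g_i(w)=\prod_{j\in\Z}(w-w_{k_j})^{m_i(j)},\qquad
m_i(j)=\max\bigl(0,\min(i-d(j),\,d(j)+\dn(j)-i)\bigr).
\]
We write $\NP(G_\kappa)$ for the Newton polygon of the sequence $v_p(g_i(w_\kappa))$, and $s_i(\kappa)$ for its $i$-th slope.
\end{definition}

As a function of $i$, the multiplicity $m_i(j)$ rises and then falls. The places where its behavior changes are recorded by the four functions
\[
h_1=d,\qquad h_2=\frac{d_p}2,\qquad h_3=\frac{d_p+1}2,\qquad h_4=d+\dn.
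\]
By \eqref{G} we may fix $j_0$ such that $h_4(j)\le0$ for $j<j_0$. By \eqref{LG} we have $h_\nu(j)=\eta_\nu j+O(1)$ for $j\ge j_0$, where $\eta_1=A$, $\eta_2=\eta_3=A+B/2$ and $\eta_4=A+B$. The constant governing both theorems is
\begin{equation}\label{eqn:C}
C:=\frac1{\eta_1}-\frac1{\eta_2}-\frac1{\eta_3}+\frac1{\eta_4}=\frac{B^2}{A(A+B)(2A+B)}>0.
\end{equation}
The axioms allow $\dn$ to take negative values, so we also set
\[
i_0=\max\bigl(\{0\}\cup\{d(j):\dn(j)<0\}\bigr).
\]
This is finite by \eqref{LG} and \eqref{ND}. Here is the counting identity.

\begin{lemma}\label{lem:count}
Given $f:\Z\to\R$, define the finite sums
\[
y_i=\sum_{j\in\Z} m_i(j)f(j)\qquad\text{and}\qquad F_\nu(i)=\sum_{j\ge j_0,\ h_\nu(j)<i}f(j).
\]
Then $y_i-y_{i-1}=F_1(i)-F_2(i)-F_3(i)+F_4(i)$ for all $i>i_0$.
\end{lemma}

\begin{proof}
We compare the coefficients of $f(j)$. Both vanish if $j<j_0$, so let $j\ge j_0$. If $\dn(j)>0$, then $h_1(j)\le h_2(j)\le h_3(j)\le h_4(j)$. Both coefficients are then $1$ for $h_1(j)<i\le h_2(j)$, both are $-1$ for $h_3(j)<i\le h_4(j)$, and both are $0$ otherwise. If $\dn(j)\le0$, the coefficient on the left is $0$. So is the one on the right: the four conditions $h_\nu(j)<i$ are equivalent when $\dn(j)=0$, and they all hold when $\dn(j)<0$ because $i>i_0$.
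\end{proof}

\section{The distribution of slopes}\label{sec:dist}

\subsection{Statement of results}
For $n\in\Z$, let $I_n$ be the set of integers $i$ with $d(n)<i\le d(n)+\dn(n)$. We collapse this interval to its midpoint by setting
\[
i^*=\begin{cases}(d_p(n)+1)/2&\text{if $i\in I_n$;}\\ i&\text{otherwise.}\end{cases}
\]
Put $D=qC/(p-1)$. All implied constants depend only on $p$, $k_0$, $d$ and $\dn$.

\begin{theorem}\label{thm:dist}
For all $n\in\Z$ and $i\ge1$,
\begin{equation}\label{eqn:main}
s_i(k_n)=D\cdot i^*+O\bigl(\log(2+|n|+i)\bigr).
\end{equation}
In particular, the following hold for $n\ge2$.
\begin{enumerate}
\item If $i\le d(n)$, then
\[
s_i(k_n)=\frac q{p-1}\cdot\frac{B^2}{A(A+B)(2A+B)}\cdot i+O(\log n).
\]
\item If $d(n)<i\le d(n)+\dn(n)$, then
\[
s_i(k_n)=\frac p{(p-1)^2}\cdot\frac{B^2}{2A(A+B)}\cdot k_n+O(\log n).
\]
\item If $i>d(n)+\dn(n)$, then
\[
s_i(k_n)=\frac q{p-1}\cdot\frac{B^2}{A(A+B)(2A+B)}\cdot i+O(\log(i+1)).
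\]
\end{enumerate}
\end{theorem}

Parts (a)--(c) are \cite[Theorem 3.1]{BP2}, except that the error in (c) is $O(i^{1/2+\varepsilon})$ there. They follow at once from \eqref{eqn:main}. Indeed, $i=O(n)$ in (a) and (b), while $n=O(i)$ in (c), and $q/\delta=p/(p-1)$ gives
\begin{equation}\label{eqn:top}
H_n:=\frac p{(p-1)^2}\cdot\frac{B^2}{A(A+B)}\cdot k_n=D\cdot d_p(n)+O(1).
\end{equation}

\begin{corollary}
As $n\to\infty$, the uniform probability measure on the multiset $\{s_i(k_n)/H_n:1\le i\le d_p(n)\}$ converges weakly to the sum of a point mass $\frac B{2A+B}$ at $\frac12$ and Lebesgue measure on $\bigl[0,\frac A{2A+B}\bigr]\cup\bigl[\frac{A+B}{2A+B},1\bigr]$.
\end{corollary}

\begin{proof}
By \eqref{eqn:main} and \eqref{eqn:top}, we have $s_i(k_n)/H_n=i^*/d_p(n)+O(\log n/n)$ in this range. The points $i/d_p(n)$ equidistribute in $[0,1]$. Passing to $i^*$ moves those with $i\in I_n$ to $\frac12+o(1)$, and the ends of $I_n/d_p(n)$ tend to $\frac A{2A+B}$ and $\frac{A+B}{2A+B}$.
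\end{proof}

\begin{modular}
The limit is Gouv\^ea's distribution: a mass $\frac{p-1}{p+1}$ at $\frac12$, together with Lebesgue measure on $[0,\frac1{p+1}]\cup[\frac p{p+1},1]$.
\end{modular}

To prove \eqref{eqn:main}, we estimate the increments with the vanishing factor removed, and then we transfer the estimate to the slopes.

\subsection{An estimate on increments}
Fix $n$. Set $f(j)=v_0+v_p(j-n)$ for $j\ne n$ and $f(n)=v_0$, and define $y_i$ as in Lemma \ref{lem:count}. By \eqref{eqn:distance},
\begin{equation}\label{eqn:gap}
v_p(g_i(w_{k_n}))=\begin{cases}\infty&\text{if $d(n)<i<d(n)+\dn(n)$;}\\ y_i&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:increments}
For $i\ge1$ we have $y_i-y_{i-1}=Di+O(\log(2+|n|+i))$.
\end{proposition}

\begin{proof}
Let $x\ge j_0$ be an integer. The product of the non-zero numbers $|j-n|$ with $j_0\le j<x$ is a product of two factorials if $j_0\le n<x$, and a quotient of two factorials otherwise. Legendre's formula gives $v_p(m!)=m/(p-1)+O(\log(2+m))$, so in either case
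\[
\sum_{j_0\le j<x}f(j)=\Bigl(v_0+\frac1{p-1}\Bigr)x+O\bigl(\log(2+|n|+|x|)\bigr).
\]
The range of summation of $F_\nu(i)$ contains one interval $[j_0,x)$ with $x=i/\eta_\nu+O(1)$ and is contained in another. Since $f\ge0$, it follows that
\[
F_\nu(i)=\frac q{p-1}\cdot\frac i{\eta_\nu}+O\bigl(\log(2+|n|+i)\bigr).
\]
Lemma \ref{lem:count} and \eqref{eqn:C} now give the claim for $i>i_0$. The remaining increments are fixed linear combinations of finitely many $f(j)$, so they are $O(\log(2+|n|))$.
\end{proof}

\subsection{From increments to slopes}

\begin{lemma}\label{lem:sandwich}
Let $(z_i)_{i\ge0}$ be a real sequence whose Newton polygon has slopes $s_i$. Let $(L_i)$ and $(U_i)$ be non-decreasing sequences tending to $\infty$. If $L_i\le z_i-z_{i-1}\le U_i$ for all $i\ge1$, then $L_i\le s_i\le U_i$ for all $i\ge1$.
\end{lemma}

\begin{proof}
Every edge has finite length because $z_i/i\to\infty$. Let the edge over $[i-1,i]$ join $(M,z_M)$ to $(N,z_N)$, so that $M<i\le N$. No point of the sequence lies below this edge, and hence
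\[
L_i\le L_N\le z_N-z_{N-1}\le s_i\le z_{M+1}-z_M\le U_{M+1}\le U_i.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:dist}}
Let $K>0$ be an implied constant for Proposition \ref{prop:increments}, and put $T=2+|n|+K/D$. The increments of $(y_i)$ lie between
\[
L_i=Di-K\log(T+i)\qquad\text{and}\qquad U_i=Di+K\log(T+i).
\]
Both sequences are non-decreasing, since $K/T\le D$.

Suppose that $d(n)\ge0$ and $\dn(n)>0$, as is the case for all large $n$. Fill in the points that are missing from \eqref{eqn:gap} by placing them on the chord joining the points of index $d(n)$ and $d(n)+\dn(n)$. This does not change the convex hull. The increments of the resulting sequence are those of $(y_i)$, except that the ones indexed by $I_n$ are replaced by their mean.

Make the same replacement in $(L_i)$ and in $(U_i)$. The new sequences bound the new increments. They are still non-decreasing, because the mean of a block lies between its first and last terms. By Lemma \ref{lem:sandwich}, they bound the slopes $s_i(k_n)$. The mean of $Di$ over $I_n$ is $D(d_p(n)+1)/2$, and the mean of $\log(T+i)$ is $O(\log(2+|n|))$. This proves \eqref{eqn:main}.

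For the other $n$ no averaging is needed. If $I_n$ contains no positive integer, then no point is missing and Lemma \ref{lem:sandwich} applies directly. Otherwise $d(n)<0<d(n)+\dn(n)$, which happens for finitely many $n$ by \eqref{G}. The missing points then form an initial segment, and we apply the lemma to the points after it. This shifts the indices by $O(1)$, and $i^*=i+O(1)$, so \eqref{eqn:main} holds again. \qed

\section{Arithmetic progressions}\label{sec:ap}

\subsection{Statement of results}
Following \cite{BP2}, call $h:\Z\to\Z$ \emph{quasi-linear} if $h(n+P_h)=h(n)+Q_h$ for all $n$, where the \emph{period} $P_h$ and the \emph{defect} $Q_h$ are positive integers. In this section we add the axiom
\begin{equation}
\text{$d$ and $\dn$ are quasi-linear.}\tag{QL}\label{QL}
\end{equation}
Then $d$, $d_p$ and $d+\dn$ are all quasi-linear. Fix periods and defects for them. The growth rate of a quasi-linear function $h$ is $Q_h/P_h$, so \eqref{eqn:C} reads
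\[
C=\frac{P_d}{Q_d}-\frac{4P_{d_p}}{Q_{d_p}}+\frac{P_{d+\dn}}{Q_{d+\dn}}.
\]
Let $Q$ be any positive integer that is an integer multiple of each of $Q_d$, $Q_{d_p}/2$ and $Q_{d+\dn}$. For instance, one may take $Q=\operatorname{lcm}(Q_d,Q_{d_p},Q_{d+\dn})$.

Fix $\kappa\in\mathscr W_{k_0}$ with $w_\kappa\notin p^{v_0}\Z_p$; in particular, any $w_\kappa\notin\Z_p$ is allowed. Set
\[
\alpha_\kappa=\sup_{w\in p^{v_0}\Z_p}v_p(w_\kappa-w),\quad r=\lfloor\alpha_\kappa\rfloor,\quad e=\max(0,r+1-v_0),\quad Q_r=p^eQ,
\]
and
\[
S_\kappa=\alpha_\kappa+\sum_{v=v_0}^r(p-1)p^{r-v}\cdot v.
\]

\begin{theorem}\label{thm:ap}
For all $i\ge i_0+Q_r$,
\[
s_{i+Q_r}(\kappa)=s_i(\kappa)+Q\cdot C\cdot S_\kappa.
\]
Thus, apart from exceptions among the first $i_0+Q_r$ of them, the slopes of $\NP(G_\kappa)$ form $Q_r$ arithmetic progressions with common difference $QCS_\kappa$.
\end{theorem}

\begin{modular}
Here $i_0=0$ (Section \ref{sec:examples}), so the exceptions lie among the first $Q_r$ slopes.
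\end{modular}

\begin{remark}\label{rmk:compare}
This is \cite[Theorem 4.2]{BP2}, together with the two remarks that follow it, with two corrections. Neither correction can be omitted.
\begin{enumerate}
\item In \cite{BP2} the supremum defining $\alpha_\kappa$ runs over $\Z_p$. By the ultrametric inequality this gives the same number unless $p=2$ and $v_2(w_\kappa)\in\{1,2\}$. For $w_\kappa=2+2\sqrt2$, every $w_\kappa-w_{k_j}$ has valuation $1$, and there are $Q$ progressions of difference $QC$. The supremum over $\Z_2$ is $\frac32$, which would give $Q$ progressions of difference $\frac32QC$. The proof in \cite{BP2} in fact uses our value at such weights.
\item In \cite{BP2} the exceptions are placed among the first $Q_r$ slopes. The count of zeroes in \cite[Section 2]{BP2} tacitly assumes $i_0=0$, and the axioms alone do not give that bound. Take $d(n)=n+b$ and $\dn(n)=n$, with $Q=6$ and $b>2Q_r$. Then $g_0=\dots=g_b=1$, so the slope $0$ occurs more than $2Q_r$ times, whereas the progressions account for it at most $Q_r$ times.
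\end{enumerate}
\end{remark}

We prove the relation in Theorem \ref{thm:ap} for the increments first. The following lemma then transfers it to the slopes.

\begin{lemma}\label{lem:shift}
Let $(z_i)_{i\ge0}$ be a real sequence with increments $\sigma_i$ whose Newton polygon has slopes $s_i$. Let $R\ge1$ be an integer and let $E>0$. If $\sigma_{i+R}=\sigma_i+E$ for all $i\ge1$, then $s_{i+R}=s_i+E$ for all $i\ge R$.
\end{lemma}

\begin{proof}
For $s\in\R$, let $N(s)$ be the largest $i\ge0$ minimizing $z_i-si$. This is the number of slopes that are at most $s$. The sequences $z_i-si$ and $z_{i+R}-(s+E)(i+R)$, for $i\ge0$, have the same increments and hence the same minimizers. So $N(s+E)=N(s)+R$, provided that $N(s+E)\ge R$. If $i\ge R$, each of the inequalities $N(s)\ge i$ and $N(s+E)\ge i+R$ implies this proviso, so they are equivalent. In other words, $s_i\le s$ if and only if $s_{i+R}\le s+E$.
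\end{proof}

\subsection{Distances to integer weights}

\begin{lemma}\label{lem:periodic}
The function $f(j)=v_p(w_\kappa-w_{k_j})$ is periodic modulo $p^e$, and its sum over $p^e$ consecutive integers is $S_\kappa$.
\end{lemma}

\begin{proof}
The function $w\mapsto v_p(w_\kappa-w)$ is locally constant on the compact set $p^{v_0}\Z_p$, in which the $w_{k_j}$ are dense by \eqref{eqn:distance}. Hence $\alpha_\kappa=f(n)$ for some $n$. The ultrametric inequality and the bound $f\le\alpha_\kappa$ give
\[
f(j)=\min\bigl(\alpha_\kappa,\ v_0+v_p(j-n)\bigr).
\]
So $f=\alpha_\kappa$ on the class of $n$ modulo $p^e$. On each other class, $f$ is the constant $v=v_0+v_p(j-n)$, where $v_0\le v\le r$. Each such $v$ arises from $(p-1)p^{r-v}$ classes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ap}}
By \eqref{QL} we may take $j_0$ so negative that $h_\nu(j)\le0$ for all $j<j_0$ and all $\nu$. We apply Lemma \ref{lem:count} to the function $f$ of Lemma \ref{lem:periodic}, so that $y_i=v_p(g_i(w_\kappa))$.

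By the choice of $Q$, the number $P=Q/\eta_\nu$ is an integer and $h_\nu(j+P)=h_\nu(j)+Q$. The substitution $j\mapsto j+p^eP$ therefore preserves $f$ and raises $h_\nu$ by $Q_r$. For $i\ge1$ it gives
\[
F_\nu(i+Q_r)=\sum_{j\ge j_0-p^eP,\ h_\nu(j)<i}f(j)=F_\nu(i)+\sum_{j_0-p^eP\le j<j_0}f(j)=F_\nu(i)+\frac Q{\eta_\nu}S_\kappa.
\]
By Lemma \ref{lem:count} and \eqref{eqn:C}, the sequence $z_i=y_{i_0+i}$ satisfies the hypothesis of Lemma \ref{lem:shift} with $R=Q_r$ and $E=QCS_\kappa$. This finishes the proof if $i_0=0$.

If $i_0>0$, choose $n$ with $d(n)=i_0$ and $\dn(n)<0$. By \eqref{ND}, we have $d(j)\ge i_0$ for $j\ge n$ and $d(j)+\dn(j)<i_0$ for $j\le n$. Thus $g_{i_0}=1$. Since every $y_i$ is non-negative, the point $(i_0,y_{i_0})=(i_0,0)$ lies on $\NP(G_\kappa)$. The part of $\NP(G_\kappa)$ to its right is then the Newton polygon of $(z_i)$, shifted by $i_0$, and Lemma \ref{lem:shift} applies as before. \qed

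\section{Examples: spaces of cuspforms}\label{sec:examples}

The axioms are verified for the modular examples in \cite[Sections 5 and 6]{BP2}, whose hypotheses and dimension formulas we use here. We add the check that $i_0=0$, which plays no role in the proofs above. It is enough to see that $\dn(n)\ge0$ when $k_n\ge2$, and that $d(n)\le0$ when $k_n<2$.

\subsection{Level $\Gamma_0(N)$}
Here $k_n$ is even and $d(n)=D_{k_n}$, where
\[
D_k=\frac{k-1}{12}\mu+\Bigl(\Bigl\lfloor\frac k4\Bigr\rfloor-\frac{k-1}4\Bigr)\mu_2+\Bigl(\Bigl\lfloor\frac k3\Bigr\rfloor-\frac{k-1}3\Bigr)\mu_3-\frac c2.
\]
The constant $\mu$ is the index of $\Gamma_0(N)$, and $\mu_2$, $\mu_3$ and $c$ count elliptic points and cusps. We have $D_k=\dim S_k(\Gamma_0(N))$ for even $k\ge4$, and $D_2=\dim S_2(\Gamma_0(N))-1$. The same holds at level $Np$. So $\dn(n)$ is a dimension if $k_n\ge4$, and it exceeds a dimension by one if $k_n=2$. For even $k\le0$, the formula gives $D_k=-c-D_{2-k}\le1-c\le0$.

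\subsection{$\rhobar$-components}
Here $\dn(n)$ is a dimension whenever $k_n\ge2$. By \eqref{ND}, it remains to show that $d(n)\le0$ for the largest $n$ with $k_n<2$. Put $g=k_{n+p+1}-2$, so that $0\le g<p^2-1$. Write $\ell(M)=\dim H^1_c(\Gamma_1(N),M)_{\rhobar}$, and let $V_g$ be the space of functions $\F_p^2\smallsetminus\{0\}\to\F_p$ that are homogeneous of degree $g$. By \cite[Section 6]{BP2},
\[
d(n)=d(n+p+1)-\frac12\sum_{a=0}^{p-2}\ell(V_{g-2a}\otimes{\det}^a),\qquad d(n+p+1)\le\frac12\,\ell(\Sym^g\F_p^2).
\]
Following Ash and Stevens (\cite{AS}), filter $\Sym^g\F_p^2$ by divisibility by powers of $\theta=X^pY-XY^p$. There are at most $p-1$ graded pieces because $g<p^2-1$. The $a$-th piece embeds in $V_{g-2a}\otimes\det^a$, since a homogeneous polynomial vanishing on $\F_p^2\smallsetminus\{0\}$ is divisible by $\theta$. As $H^1_c$ is left exact, $\ell(\Sym^g\F_p^2)$ is at most the sum above. Hence $d(n)\le0$.

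\end{document}
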